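\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\io}{\int_\Omega}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\title[Optimal growth for systems with nonlinear diffusion]{Uniform boundedness up to the optimal growth exponent for reaction-diffusion systems with nonlinear diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider reaction-diffusion systems with porous medium exponents $m_i\ge1$ and quasi-positive reactions which dissipate mass. If the reactions grow with order $\nu\le\min_im_i+1$, we prove in every space dimension that bounded initial data generate exactly one weak solution, and that this solution is bounded uniformly in time. In dimensions $d\ge3$, boundedness was known for $\nu<\min_im_i+4/(d+2)$. The new exponent is optimal in each dimension $d\ge2$: for every larger $\nu$ we construct an autonomous system with a solution which blows up in finite time.

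The bounds also hold for reactions which dissipate entropy. As an application, solutions to complex balanced networks without boundary equilibria converge exponentially to equilibrium in $L^\infty(\Omega)$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and Main results}
This paper is concerned with the largest growth of the reactions which guarantees bounded solutions to the system
\begin{equation}\label{S}\tag{S}
\begin{cases}
\partial_tu_i-d_i\Delta(u_i^{m_i})=f_i(u),& x\in\Omega,\ t>0,\\
\nabla(u_i^{m_i})\cdot\vec n=0,& x\in\partial\Omega,\ t>0,\\
u_i(x,0)=u_{i,0}(x),& x\in\Omega,
\end{cases}
\qquad i=1,\dots,S.
\end{equation}
Here $\Omega\subset\R^d$ is a smooth, bounded, connected domain with outer normal $\vec n$, and $d_i>0$, $m_i\ge1$. We put
\[
m=\min_im_i,\qquad \overline m=\max_im_i .
\]
The map $f:\R_+^S\to\R^S$ is locally Lipschitz, and we use the following hypotheses.
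\begin{itemize}
\item[(i)] One-sided growth: there are $C_f>0$ and $\nu_1,\dots,\nu_S\ge1$ with
\begin{equation}\label{G}\tag{G}
f_i(u)\le C_f\Bigl(1+\sum_{j=1}^Su_j^{\nu_j}\Bigr),\qquad u\in\R_+^S,\quad i=1,\dots,S.
\end{equation}
\item[(ii)] Dissipation of mass, with some $\lambda_i>0$,
\begin{equation}\label{M}\tag{M}
\sum_{i=1}^S\lambda_if_i(u)\le0,\qquad u\in\R_+^S,
\end{equation}
or dissipation of entropy, with some $\mu_i\in\R$,
\begin{equation}\label{E}\tag{E}
\sum_{i=1}^Sf_i(u)(\ln u_i+\mu_i)\le0,\qquad u\in(0,\infty)^S.
\end{equation}
\item[(iii)] Quasi-positivity:
\begin{equation}\label{P}\tag{P}
f_i(u)\ge0\qquad\text{whenever }u\in\R_+^S\text{ and }u_i=0.
\end{equation}
\end{itemize}
A \emph{weak solution} on $[0,T]$ is a nonnegative $u$ with $u_i\in C([0,T];L^1(\Omega))\cap L^{m_i+1}(Q_T)$, $f_i(u)\in L^1(Q_T)$ and
\[
-\io u_{i,0}\varphi(0)\,dx-\iint_{Q_T}\bigl(u_i\partial_t\varphi+d_iu_i^{m_i}\Delta\varphi\bigr)\,dxdt=\iint_{Q_T}f_i(u)\varphi\,dxdt
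\]
for all $\varphi\in C^{2,1}(\overline{Q_T})$ with $\nabla\varphi\cdot\vec n=0$ and $\varphi(T)=0$, where $Q_T=\Omega\times(0,T)$.

To describe earlier work, suppose that $|f(u)|\le C(1+|u|^\nu)$. Under \eqref{M} and \eqref{P}, Laamri and Pierre \cite{LP17} constructed global weak solutions of the Dirichlet problem for $\nu<m+1$, and more generally for separate growth exponents $\nu_j<m_j+1$. The Neumann problem is treated in \cite{FLT20,LPe20}, and generalised solutions in \cite{LW22}. Fellner, Latos and Tang \cite[Theorem 1.2]{FLT20} proved for $m>1$ that the weak solutions are bounded, with norms growing at most polynomially in time, provided that
\begin{equation}\label{old}
\nu<m+\min\Bigl\{1,\frac4{d+2}\Bigr\}.
\end{equation}
Fellner, Fischer, Kniely and Tang \cite{FFKT23} obtained the analogue under an entropy inequality, again assuming \eqref{old}. To our knowledge, \eqref{old} has remained the best condition for general systems with porous medium diffusion. Our first result removes the dimension from it and includes the endpoint $\nu=m+1$.

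\begin{theorem}[Uniformly bounded weak solutions]\label{T1}\hfill\\
Let $d\ge1$. Assume \eqref{G}, \eqref{P} and one of the following:
\begin{itemize}
\item[(a)] \eqref{M} holds, and $\nu_j\le m_j+1$ for all $j$, with strict inequality for those $j$ with $m_j>m$;
\item[(b)] \eqref{M} holds, $m_j=m$ and $\nu_j\le m+1+\alpha$ for all $j$, where $\alpha>0$ is the number from Lemma \ref{L:holder}, which depends only on $\Omega,S,m,d_i,\lambda_i$;
\item[(c)] \eqref{E} holds, and $\nu_j\le m_j+1$ for all $j$.
\end{itemize}
Then for all $0\le u_0\in L^\infty(\Omega)^S$, system \eqref{S} has a global weak solution with
\[
\sup_{t\ge0}\|u_i(t)\|_{L^\infty(\Omega)}\le C,\qquad i=1,\dots,S,
\]
where $C$ depends only on the structural constants and on a bound for $\|u_0\|_\infty$. On every interval $[0,T]$ it is the only bounded weak solution, and in case {\rm(a)} it is the only weak solution.

In cases {\rm(a)} and {\rm(b)}, for each $t_0>0$, the supremum over $t\ge t_0$ is controlled by $t_0$, the structural constants and a bound for $\|u_0\|_1$ alone.
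\end{theorem}

\begin{remark}
Case {\rm(a)} contains all reactions with $|f(u)|\le C(1+|u|^\nu)$ and
\[
m_i\ge\nu-1\qquad\text{for all }i.
\]
Thus, for bounded data, every weak solution from \cite[Theorem 1.1]{FLT20} is unique and uniformly bounded. Quadratic reactions are covered for all $m_i\ge1$ and cubic ones for all $m_i\ge2$. In comparison, \eqref{old} requires $m_i>6/5$ and $m_i>11/5$ when $d=3$, and these thresholds tend to $2$ and $3$ as $d\to\infty$.
\end{remark}

The exponent $m+1$ in case (a) cannot be increased, even in a fixed dimension.

\begin{theorem}[Blow-up above the critical exponent]\label{T2}\hfill\\
Let $d\ge2$, $m\ge1$, $\nu>m+1$, and let $\Omega$ be the unit ball of $\R^d$. There are $d_1,\dots,d_4>0$ and a locally Lipschitz map $f:\R_+^4\to\R^4$ satisfying \eqref{M}, \eqref{P} and $|f(u)|\le C(1+|u|^\nu)$, such that \eqref{S} with $m_1=\dots=m_4=m$ has a smooth positive solution on $\overline\Omega\times[0,T)$, for some $T<\infty$, with
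\[
u_1(0,t)\ge c\,(T-t)^{-1/(\nu-1)},\qquad c>0.
\]
\end{theorem}

\begin{remark}
Theorem \ref{T2} shows that $\alpha$ in case {\rm(b)} must depend on the $d_i$. We claim no optimality under \eqref{E}, nor for $d=1$, where cubic growth is admissible for linear diffusion \cite{STY23}. We do not know whether $\nu_j=m_j+1$ can be allowed in case {\rm(a)} when $m_j>m$.
\end{remark}

For linear diffusion, which is surveyed in \cite{Pie10}, global bounded solutions for quadratic and slightly superquadratic growth are known in all dimensions from \cite{Kan90,Sou18,CGV19,FMT20,FMT21}. Blow-up under \eqref{M} and \eqref{P} was discovered by Pierre and Schmitt \cite{PS97}. In \cite{PS23} they approach the exponent $2$ by taking the dimension large. In Theorem \ref{T2} we follow their idea of prescribing the solution first and reading off the reaction afterwards.

Let us outline the proof of Theorem \ref{T1}. We work with the time integral
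\[
P(x,t)=\int_t^T\sum_id_iu_i^{m_i}(x,t')\,dt'.
\]
For linear diffusion, this quantity is central in \cite{Kan90,FMT20,BDD25,BDD26}, and \cite{CGV19} combines a bound on the potential of the mass with De Giorgi's method. As in those works, $P$ is bounded. The local maximum principle, applied in the intrinsic scaling of the porous medium equation, then settles $\nu<m+1$. It also settles case (c), where the entropy gains a logarithm, as it does in \cite{Sou18,BDD26}.

At $\nu=m+1$ under \eqref{M}, we need $P(\cdot,t)$ to be uniformly \emph{small} for $t$ near $T$. For linear diffusion this follows from H\"older estimates for a uniformly parabolic equation, which are not available here. The main new step, Lemma \ref{L:small}, replaces them. Using the test function $e^{-\lambda P}$, we show that a fixed fraction of the mass present at a given length scale survives until time $T$. Since the potential of the mass at time $T$ is bounded, some long range of scales carries little mass, and this makes $P$ small.

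\medskip
Our last result concerns networks of reactions $y_r\to y_r'$, with $y_r,y_r'\in(\{0\}\cup[1,\infty))^S$, rate constants $k_r>0$ and mass action kinetics,
\begin{equation}\label{R}\tag{R}
f(u)=\sum_rk_ru^{y_r}(y_r'-y_r),\qquad u^{y}=\prod_{i=1}^Su_i^{y_i}.
\end{equation}
A state $c\in\R_+^S$ is a \emph{complex balanced equilibrium} if $\sum_{r:\,y_r=y}k_rc^{y_r}=\sum_{r:\,y_r'=y}k_rc^{y_r}$ for every $y$. The \emph{compatibility class} of $u_0$ consists of the $c\in\R_+^S$ which differ from the mean value of $u_0$ by an element of $\operatorname{span}\{y_r'-y_r\}$.

\begin{theorem}[Uniform convergence to equilibrium]\label{T3}\hfill\\
Let $f$ be given by \eqref{R} and $0\le u_0\in L^\infty(\Omega)^S$. Suppose that the compatibility class of $u_0$ contains a positive complex balanced equilibrium $u_\infty$ and no equilibrium on $\partial\R_+^S$. If
\begin{equation}\label{stoich}
\sum_{i=1}^S\frac{y_{r,i}}{m_i+1}\le1\qquad\text{for every }r,
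\end{equation}
then \eqref{S} has a unique global bounded weak solution, and there are $C,\lambda>0$ such that
\[
\sum_{i=1}^S\|u_i(t)-u_{i,\infty}\|_{L^\infty(\Omega)}\le Ce^{-\lambda t},\qquad t\ge0.
\]
\end{theorem}

Exponential convergence in $L^p$, $p<\infty$, was proved under \eqref{old} in \cite[Theorem 1.3]{FLT20} for one reversible reaction, and in \cite{FFKT23} for networks. We take the $L^1$ convergence from \cite{FFKT23}. What is new is the boundedness under \eqref{stoich} and the resulting convergence in $L^\infty$.

\medskip
\noindent{\bf Notation:}
\begin{itemize}
\item $\R_+=[0,\infty)$, $\|\cdot\|_p$ is the norm of $L^p(\Omega)$, and $e^{s\Delta}$ is the Neumann heat semigroup, with kernel $p_s(x,y)$.
\item The \emph{structural constants} are $\Omega,S,d_i,m_i$ and the constants in \eqref{G}, \eqref{M}, \eqref{E}. They do not include Lipschitz constants of $f$. The constants $C,c>0$ may change from line to line.
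\item Under \eqref{M} we replace $u_i$ by $\lambda_iu_i$, which only changes $d_i$ and $C_f$, and so assume $\lambda_i=1$.
\end{itemize}

\medskip
\noindent{\bf Organisation of the paper:} Section \ref{sec:bound} proves Theorem \ref{T1}, except for uniqueness among possibly unbounded solutions, which is the subject of Section \ref{sec:uniq}. Theorem \ref{T3} is deduced in Section \ref{sec:conv}. Section \ref{sec:blow} contains the construction for Theorem \ref{T2}.

\section{Uniform boundedness of solutions}\label{sec:bound}
We begin by listing the classical facts to be used.

\medskip\noindent{\bf(F1) Heat kernel bounds} \cite{GS11}. There is $c_\Omega\ge1$ such that
\[
p_s(x,y)\le c_\Omega s^{-d/2}e^{-|x-y|^2/(c_\Omega s)}\quad\text{if }0<s\le1,\qquad
p_s(x,y)\ge c_\Omega^{-1}s^{-d/2}\quad\text{if }|x-y|^2\le s.
\]
For $s\ge1$ the lower bound follows from $p_s\ge\min p_1>0$. By scaling, both bounds hold with the same $c_\Omega$ on every dilated domain $L\Omega$, $L\ge1$.

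\medskip\noindent{\bf(F2) Local maximum principle} \cite{Mos64}, \cite[Chapter VI]{Lie96}. Let $0<a_0\le a(x,t)\le a_1$ and $0<r\le1$. Let $z\ge0$ be a Lipschitz weak subsolution of $\partial_tz=\nabla\cdot(a\nabla z)$ in $\Omega\times(T-r^2,T)$ with no-flux boundary condition. Then, for $x_0\in\overline\Omega$,
\[
z(x_0,T)\le C(\Omega,a_0,a_1)\,r^{-d-2}\int_{T-r^2}^T\int_{\Omega\cap B_r(x_0)}z\,dxdt.
\]

\medskip\noindent{\bf(F3) The scalar equation} \cite{Vaz07}. Let $q\ge1$, $\delta>0$, $v_0\in L^\infty(\Omega)$ and $g\in L^1(0,T;L^\infty(\Omega))$. With $v^q=|v|^{q-1}v$, the problem
\begin{equation}\label{pme}
\partial_tv-\delta\Delta(v^q)=g,\qquad\nabla(v^q)\cdot\vec n=0,\qquad v(0)=v_0
\end{equation}
has a unique bounded weak solution $v\in C([0,T];L^1(\Omega))$. It is an $L^1$ limit of uniformly bounded classical solutions of nondegenerate approximate problems. Two such solutions satisfy
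\[
\|v(t)-\tilde v(t)\|_1\le\|v_0-\tilde v_0\|_1+\int_0^t\|g-\tilde g\|_1\,dt'.
\]

\medskip\noindent{\bf(F4) Classical solutions} \cite{LSU68,Ama93}. For smooth positive data satisfying the boundary condition, \eqref{S} has a local positive classical solution, which can be continued as long as it is bounded. Indeed, on bounded sets \eqref{P} gives $f_i(u)\ge-Lu_i$. Hence $u_i\ge e^{-Lt}\min u_{i,0}$, each equation stays uniformly parabolic, and the scalar H\"older and Schauder estimates apply.

\medskip
In the lemmas of this section, $u$ is a positive classical solution of \eqref{S}. Under \eqref{M} we set
\[
Z=\sum_iu_i,\qquad W=\sum_id_iu_i^{m_i}.
\]
Under \eqref{E} we set instead
\[
Z=\sum_i\int_{e^{-\mu_i}}^{u_i}(\ln\xi+\mu_i)\,d\xi,\qquad
W=\sum_id_im_i\int_{e^{-\mu_i}}^{u_i}\xi^{m_i-1}(\ln\xi+\mu_i)\,d\xi,
\]
so that $\partial_tZ-\Delta W=\sum_i\bigl(f_i(u)(\ln u_i+\mu_i)-d_im_iu_i^{m_i-2}|\nabla u_i|^2\bigr)$. In both cases $Z,W\ge0$ and, for some $C_0\ge1$,
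\begin{equation}\label{ZW}
\partial_tZ-\Delta W\le0,\qquad\nabla W\cdot\vec n=0,\qquad Z\le C_0(1+W).
\end{equation}
Moreover, a pointwise bound on $Z$ implies one on $W$. For a given final time $T$ we write
\[
P(x,t)=\int_t^TW(x,t')\,dt'.
\]

The first lemma combines a form of the duality estimate of \cite{LP17,LPe20} with a comparison with the heat equation, as used in \cite{FMT20,BDD25}.

\begin{lemma}[Boundedness of the time integral]\label{L:bound}\hfill\\
Assume \eqref{M} or \eqref{E}. Let $0<h\le1$, $T\ge3h$, and let $u$ be defined on $[0,T]$ with $\|Z(0)\|_1\le M_0$. Then $\|P(T-h)\|_\infty\le K$, where $K$ depends only on $h$, $M_0$ and the structural constants.
\end{lemma}
\begin{proof}
By \eqref{ZW}, $\|Z(t)\|_1\le M_0$ for all $t$. The operator $\mathcal G=\int_0^1e^{s\Delta}ds$ is symmetric and preserves positivity, and $\mathcal G\Delta W=e^\Delta W-W$. Put $E=\io Z\,\mathcal GZ\,dx$ and $X=1+\io WZ\,dx$. Then
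\begin{equation}\label{Eprime}
E'\le2\io W(e^\Delta Z-Z)\,dx\le\io W(2c_\Omega M_0-Z)\,dx-\io WZ\,dx\le C-X,
\end{equation}
because $W$ is bounded where $Z\le2c_\Omega M_0$. By \eqref{ZW} we also have $\|Z\|_2^2\le CX$. Splitting the integral defining $\mathcal G$ at $\sigma=X^{-2/(d+2)}$ gives
\[
E\le\sigma\|Z\|_2^2+c_\Omega\sigma^{-d/2}M_0^2\le CX^{d/(d+2)}.
\]
Thus $E'\le C-cE^{1+2/d}$, and so $E(t)\le C(1+t^{-d/2})$. We integrate \eqref{Eprime} over $(T-2h,T)$ and use $W\le C+WZ$ to obtain $\|P(T-2h)\|_1\le C(h)$.

Integration of \eqref{ZW} over $(t,T)$ yields $-\Delta P\le Z\le C_0(1-\partial_tP)$, that is, $\partial_tP-C_0^{-1}\Delta P\le1$. Hence $P(T-h)\le e^{(h/C_0)\Delta}P(T-2h)+h$, and (F1) completes the proof.
\end{proof}

To localise at a point $x_0\in\overline\Omega$ on the length scale $\sqrt s$, we use
\[
\av g_s=s^{-d/2}\io g(x)\,e^{-|x-x_0|/\sqrt s}\,dx.
\]
Clearly $\av1_s\le C(d)$, and (F1) gives
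\begin{equation}\label{heatav}
(e^{s\Delta}g)(x_0)\le C\av g_s\qquad\text{for }g\ge0,\ 0<s\le1.
\end{equation}

\begin{lemma}[Weights]\label{L:weight}
For $x_0\in\overline\Omega$ and $0<s\le1$ there is a smooth $\psi>0$ on $\overline\Omega$ with
\[
\nabla\psi\cdot\vec n=0,\qquad C^{-1}\le s^{d/2}e^{|x-x_0|/\sqrt s}\,\psi(x)\le C,\qquad\Delta\ln\psi\ge-C/s,
\]
where $C$ depends only on $d$ and $c_\Omega$.
\end{lemma}
\begin{proof}
Let $\varrho_0(x)=|x-x_0|/\sqrt s$. By (F1), $|e^{\sigma\Delta}\varrho_0-\varrho_0|\le C$ for $\sigma\le s$. The function $\varrho=\frac2s\int_{s/2}^se^{\sigma\Delta}\varrho_0\,d\sigma$ is smooth and satisfies the Neumann condition. Moreover $|\varrho-\varrho_0|\le C$ and $|\Delta\varrho|=\frac2s|e^{s\Delta}\varrho_0-e^{s\Delta/2}\varrho_0|\le C/s$. Take $\psi=s^{-d/2}e^{-\varrho}$.
\end{proof}

\begin{lemma}[Smallness of the time integral]\label{L:small}\hfill\\
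Assume \eqref{M}. Assume also that either all $m_i$ are equal, or \eqref{G} holds with exponents as in Theorem \ref{T1}{\rm(a)}. Let $0<h\le1$, and let $u$ be defined on $[T-h,T]$ with $\|P(T-h)\|_\infty\le K$. Then for each $\eta>0$ there is $\theta\in(0,h/2)$ such that
\[
\|P(T-\theta)\|_\infty\le\eta.
\]
The number $\theta$ depends only on $\eta,h,K,d,c_\Omega,S,d_i,m_i$ and, if the $m_i$ are not all equal, on $C_f$ and the $\nu_j$.
\end{lemma}
\begin{proof}
Fix $x_0\in\overline\Omega$. All constants below depend only on the listed quantities, and not on $\eta$ or $x_0$. Put
\[
D=-\sum_if_i(u)\ge0,\qquad J=[T-h/2,T],\qquad\rho(x)=Z(x,T)+\int_JD(x,t)\,dt.
\]
Thus $\rho$ is the final mass density together with the mass dissipated during $J$. From $\partial_tZ-\Delta W=-D$ we get
\begin{equation}\label{lapP}
\Delta P(t)=Z(T)-Z(t)+\int_t^TD\,dt',
\end{equation}
and in particular
\begin{equation}\label{twosided}
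-Z(t)\le\Delta P(t)\le\rho\qquad\text{for }t\in J.
\end{equation}

\step{Step 1 (The potential of $\rho$).}
For $t\le T-h/2$, \eqref{lapP} gives $\rho\le Z(t)+\Delta P(t)$. We average over $t\in(T-h,T-h/2)$ and use $Z\le C_0(1+W)$. This yields $\rho\le C+\Delta Q$, where $0\le Q\le K$ and $\nabla Q\cdot\vec n=0$. Hence, for each integer $n\ge1$,
\[
\int_0^2e^{n^2s\Delta}\rho\,ds\le2C+n^{-2}(e^{2n^2\Delta}Q-Q)\le2C+K.
\]
By the lower bound in (F1),
\[
s^{-d/2}e^{-|x-x_0|/\sqrt s}\le\sum_{n\ge1}e^{1-n}s^{-d/2}\mathbf 1_{\{|x-x_0|\le n\sqrt s\}}\le c_\Omega\sum_{n\ge1}e^{1-n}n^dp_{n^2s}(x_0,x).
\]
This proves the first of the estimates
\begin{equation}\label{pot}
\int_0^2\av\rho_s\,ds\le C,\qquad\av\rho_s\le\frac Cs\quad(0<s\le1).
\end{equation}
The second follows from the first, since $\av\rho_s\le2^{d/2}\av\rho_\sigma$ for $s\le\sigma\le2s$.

\step{Step 2 (An exponential test function).}
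For $I\subset\{1,\dots,S\}$ write
\[
Z_I=\sum_{i\in I}u_i,\qquad W_I=\sum_{i\in I}d_iu_i^{m_i},\qquad R_I=\sum_{i\in I}d_iu_i^{m_i+1}\le Z_IW.
\]
Let $0<s\le1$ and $\lambda\ge1$. Take $\psi$ from Lemma \ref{L:weight} and set $\chi=\psi e^{-\lambda P}$. Then $e^{-\lambda K}\psi\le\chi\le\psi$ and $\nabla\chi\cdot\vec n=0$. By \eqref{twosided}, for $t\in J$,
\[
\partial_t\chi=\lambda W\chi,\qquad\Delta\chi\ge\chi\,\Delta\ln\chi\ge-\Bigl(\frac Cs+\lambda\rho\Bigr)\chi.
\]
Testing $\partial_tZ_I-\Delta W_I=-D-\sum_{j\notin I}f_j(u)$ with $\chi$, we find on $J$
\begin{equation}\label{basic}
\frac d{dt}\io Z_I\chi\,dx\ge\io\chi\Bigl(\lambda R_I-\frac CsW_I-\sum_{j\notin I}f_j(u)\Bigr)dx-H(t),\qquad H=\io\chi\,(\lambda W\rho+D)\,dx\ge0.
\end{equation}
Since $\lambda We^{-\lambda P}=\partial_te^{-\lambda P}$ has time integral at most $1$, and $\rho$ does not depend on $t$,
\begin{equation}\label{final}
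\io Z_I(T)\chi(T)\,dx+\int_JH\,dt\le2\io\psi\rho\,dx\le C\av\rho_s.
\end{equation}
As a first application, take $I=\{1,\dots,S\}$ and $\lambda=1$, and integrate \eqref{basic} over $J$. With \eqref{pot}, \eqref{final} and $\int_JW\,dt\le K$ we obtain
\begin{equation}\label{morrey}
\sum_{j=1}^S\int_J\av{u_j^{m_j+1}}_s\,dt\le\frac Cs,\qquad0<s\le1.
\end{equation}

\step{Step 3 (Survival of mass).}
Fix $\gamma\in(0,1)$ such that $\nu_j\le m_j+1-\gamma$ whenever $m_j>m$, with $\gamma=1/2$ if all $m_i$ are equal. Let $\delta\in(0,1)$ and $0<\tau\le h/2$, and define
\[
I(s)=\{i:\ s\ge\delta\tau^{1/m_i}\}.
\]
We claim that there is $C_\delta$, independent of $\tau$, with
\begin{equation}\label{survive}
\av{Z_{I(s)}(t)}_s\le C_\delta\bigl(\av\rho_s+s^{\gamma-1}\bigr)\qquad\text{for }T-\tau\le t\le T,\quad0<s\le1.
\end{equation}
We may assume that $I=I(s)$ is not empty. Since $\tau\le1$, it then contains every $i$ with $m_i=m$. By \eqref{G},
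\[
\sum_{j\notin I}f_j(u)\le C'(R_I+\Gamma),\qquad\Gamma=1+\sum_{j\notin I}u_j^{m_j+1-\gamma}.
\]
If all $m_i$ are equal, the left-hand side is an empty sum, so we take $C'=0$ and do not use \eqref{G}. Distinguishing $u_j\le1/s$ from $u_j>1/s$, we have
\[
u_j^{m_j+1-\gamma}\le s^{\gamma-1}u_j^{m_j}+s^\gamma u_j^{m_j+1}.
\]
Together with $P\le K$ and \eqref{morrey}, this gives $\int_J\av\Gamma_s\,dt\le Cs^{\gamma-1}$. Similarly, for $i\in I$,
\[
\frac Cs\,u_i^{m_i}\le u_i^{m_i+1}+\Bigl(\frac Cs\Bigr)^{m_i}u_i,\qquad\text{where}\quad s^{-m_i}\le\frac{\delta^{-\overline m}}\tau.
\]
With $\lambda=C'+1$, the term $\lambda R_I$ in \eqref{basic} absorbs both multiples of $R_I$. So $Y=\io Z_I\chi\,dx$ satisfies
\[
Y'\ge-\frac{C\delta^{-\overline m}}\tau\,Y-H-C\av\Gamma_s.
\]
Gronwall's lemma on $[t,T]$, an interval of length at most $\tau$, yields
\[
Y(t)\le\exp(C\delta^{-\overline m})\Bigl(Y(T)+\int_JH\,dt'+Cs^{\gamma-1}\Bigr).
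\]
Now \eqref{survive} follows from \eqref{final} and $\chi\ge e^{-\lambda K}\psi$.

\step{Step 4 (Summation over the scales).}
Let a bar denote the average over $t\in(T-\tau,T-\tau/2)$, and let $\delta\tau^{1/m}<b\le1$. The function $P$ decreases in $t$, and $-\Delta\overline P\le\overline Z$ by \eqref{twosided}. Therefore
\begin{equation}\label{repr}
P(x_0,T-\tau/2)\le\overline P(x_0)\le(e^{b\Delta}\overline P)(x_0)+\sum_i\int_0^b(e^{s\Delta}\overline u_i)(x_0)\,ds.
\end{equation}
By \eqref{heatav}, H\"older's inequality and \eqref{morrey},
\[
(e^{b\Delta}\overline P)(x_0)\le C\sum_i\int_{T-\tau}^T\av{u_i^{m_i}}_b\,dt\le C\sum_i\tau^{\frac1{m_i+1}}b^{-\frac{m_i}{m_i+1}}\le\frac Cb\,\tau^{\frac1{\overline m+1}}.
\]
Jensen's inequality gives $\overline u_i\le(2K/(d_i\tau))^{1/m_i}$. So the values $s<\delta\tau^{1/m_i}$ contribute at most $C\delta$ to the $i$-th integral in \eqref{repr}. For the other values of $s$ we have $i\in I(s)$ and $s\ge\delta\tau^{1/m}$, and we use \eqref{heatav} and \eqref{survive}. Altogether, with $C_1$ independent of $\delta$,
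\begin{equation}\label{sum}
P(x_0,T-\tau/2)\le C_1\Bigl(\delta+\frac{\tau^{1/(\overline m+1)}}b\Bigr)+C_\delta\Bigl(b^\gamma+\int_{\delta\tau^{1/m}}^b\av\rho_s\,ds\Bigr).
\end{equation}

\step{Step 5 (Choice of the scales).}
Choose $\delta$ with $2C_1\delta\le\eta/2$, and then $b_1\in(0,h/2]$ with $C_\delta b_1^\gamma\le\eta/4$. Define
\[
\tau_n=(\delta b_n)^{\overline m+1},\qquad b_{n+1}=\delta\tau_n^{1/m}<b_n.
\]
The intervals $(b_{n+1},b_n)$ are disjoint. By \eqref{pot}, there is an $n_0$ independent of $x_0$ such that
\[
C_\delta\int_{b_{n+1}}^{b_n}\av\rho_s\,ds\le\frac\eta4\qquad\text{for at least one }n\le n_0.
\]
For this $n$, \eqref{sum} with $(\tau,b)=(\tau_n,b_n)$ gives $P(x_0,T-\tau_{n_0}/2)\le P(x_0,T-\tau_n/2)\le\eta$. The lemma follows with $\theta=\tau_{n_0}/2$.
\end{proof}

When all exponents are equal, Lemma \ref{L:small} can be iterated by scaling.

\begin{lemma}[A rate for equal exponents]\label{L:holder}\hfill\\
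Assume \eqref{M} and $m_i=m$ for all $i$. There is $\alpha\in(0,1)$, depending only on $\Omega,S,m,d_i$, such that in the situation of Lemma \ref{L:small}
\[
\|P(T-\tau)\|_\infty\le C(h,K)\,\tau^\alpha,\qquad0<\tau\le h.
\]
\end{lemma}
\begin{proof}
Let $\theta$ be given by Lemma \ref{L:small} for $h=K=1$ and $\eta=1/2$. Suppose that $\tau\le h$ and $\|P(T-\tau)\|_\infty\le\omega$ with $0<\omega\le1$. Put
\[
A=(\tau/\omega)^{1/m},\qquad L^2=A^{m-1}/\tau=\tau^{-1/m}\omega^{-(m-1)/m}\ge1.
\]
Then $\tilde u(x,t)=Au(x/L,T+\tau t)$ solves a system \eqref{S} on $L\Omega\times[-1,0]$ with the same $d_i$ and $m$, and with reactions satisfying \eqref{M}. Its time integral is $\tilde P(x,t)=\omega^{-1}P(x/L,T+\tau t)\le1$. Since $L\Omega$ satisfies (F1) with the same constant, Lemma \ref{L:small} gives $\|P(T-\theta\tau)\|_\infty\le\omega/2$.

Lemma \ref{L:small} also provides $\tau_0=\tau_0(h,K)$ with $\|P(T-\tau_0)\|_\infty\le1$. By induction, $\|P(T-\theta^n\tau_0)\|_\infty\le2^{-n}$. This is the claim with $\alpha=\ln2/\ln(1/\theta)$.
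\end{proof}

The next lemma converts information on time integrals into a pointwise bound.

\begin{lemma}[Pointwise estimate for the porous medium equation]\label{L:point}\hfill\\
Let $q\ge1$ and $\delta,F,M,\tau>0$ with $M^{q-1}\tau\le1$. Let $0<v\le M$ be a classical solution of $\partial_tv-\delta\Delta(v^q)\le F$ in $\overline\Omega\times[T-\tau,T]$ with $\nabla v\cdot\vec n=0$. Then
\[
\|v(T)\|_\infty\le\frac M4+F\tau+\frac{C(\Omega,q,\delta)}{M^{q-1}\tau}\,\sup_{x\in\Omega}\int_{T-\tau}^Tv^q\,\mathbf 1_{\{v>M/4\}}\,dt.
\]
\end{lemma}
\begin{proof}
The function $z=\bigl(v-M/4-F(t-T+\tau)\bigr)_+$ is a weak subsolution of $\partial_tz=\nabla\cdot(\delta qv^{q-1}\nabla z)$ with no-flux boundary condition. As $\nabla z=0$ a.e.\ on $\{v\le M/4\}$, the coefficient may be replaced by $M^{q-1}a$, where
\[
a=\delta q\max\{v/M,1/4\}^{q-1}\in[\delta q4^{1-q},\delta q].
\]
We apply (F2) in the time variable $M^{q-1}t$ with $r^2=M^{q-1}\tau$, and obtain $\|z(T)\|_\infty\le\frac C\tau\sup_x\int_{T-\tau}^Tz\,dt$. It remains to note that $z\le(4/M)^{q-1}v^q\mathbf 1_{\{v>M/4\}}$.
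\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} in the class of bounded solutions]
In Steps 1--3, $u$ is the maximal classical solution for smooth positive data. Let $\kappa=\alpha$ in case (b) and $\kappa=0$ otherwise, and set
\[
N(t)=\max_i\|u_i(t)\|_\infty^{m_i+1+\kappa}.
\]
Fix $h\in(0,1]$ and $M_0\ge\|Z(0)\|_1$. We claim that, on the interval of existence,
\begin{equation}\label{claim}
N(t)\le N_*\qquad\text{for }t\ge4h,
\end{equation}
if $N_*\ge16/h^2$ is large enough in terms of $h$, $M_0$ and the structural constants.

\step{Step 1 (Choice of a time).}
We use a doubling argument, cf.\ \cite{PQS07}. Suppose that $N(t_1)>N_*$ for some $t_1\ge4h$. Given $t_n$, choose $t_{n+1}\in[t_n-N(t_n)^{-1/2},t_n]$ with $N(t_{n+1})>2N(t_n)$, if such a time exists. The total shift is at most $N_*^{-1/2}\sum_{n\ge0}2^{-n/2}\le h$. The process stops, because $N$ is bounded on $[0,t_1]$. We arrive at a time $T\ge3h$ with
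\[
N_0:=N(T)>N_*,\qquad N\le2N_0\quad\text{on }[T-N_0^{-1/2},T].
\]

\step{Step 2 (Proof of \eqref{claim}).}
Choose $i$ attaining the maximum in $N(T)$, and put $M=2\|u_i(T)\|_\infty=2N_0^{1/(m_i+1+\kappa)}$. On the interval above, $u_i\le M$ and $f_i(u)\le F:=C_2N_0$, with a structural $C_2\ge1$. Set
\[
\tau=\frac M{8F}=\frac{2^{m_i+1+\kappa}}{8C_2}\,M^{-m_i-\kappa}.
\]
Then $\tau\le N_0^{-1/2}\le h$. Moreover $M\to\infty$ as $N_*\to\infty$, so $M^{m_i-1}\tau\le1$ for large $N_*$. Lemma \ref{L:point} gives
\begin{equation}\label{lower}
\Lambda:=\sup_{x\in\Omega}\int_{T-\tau}^Tu_i^{m_i}\mathbf 1_{\{u_i>M/4\}}\,dt\ge cM^{m_i}\tau\ge c_*M^{-\kappa},
\end{equation}
with a structural $c_*>0$. On the other hand, $\|P(T-h)\|_\infty\le K$ by Lemma \ref{L:bound}.
\begin{itemize}
\item In case (a), Lemma \ref{L:small} gives $\Lambda\le c_*/2$ once $N_*$ is large.
\item In case (b), Lemma \ref{L:holder} gives $\Lambda\le C\tau^\alpha\le CM^{-\alpha(m+\alpha)}$, and $\alpha(m+\alpha)>\kappa$.
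\item In case (c), $W\ge cu_i^{m_i}\ln u_i$ for large $u_i$, so $\Lambda\le CK/\ln M$.
\end{itemize}
Each of these contradicts \eqref{lower} for large $N_*$. This proves \eqref{claim}.

\step{Step 3 (Small times).}
By \eqref{G} and the maximum principle,
\[
\|u_i(t)\|_\infty\le\|u_{i,0}\|_\infty+C_f\int_0^t\Bigl(1+\sum_j\|u_j\|_\infty^{\nu_j}\Bigr)dt'.
\]
Hence, if all $u_{i,0}\le B$, there is $h=h(B)\in(0,1]$ such that all $u_i\le B+1$ for $t\le4h$. By \eqref{claim} and (F4), $u$ is global and bounded in terms of $B$ and the structural constants.

\step{Step 4 (General data).}
For $0\le u_0\in L^\infty(\Omega)^S$, let $u^n$ be the classical solution with data $e^{\Delta/n}u_{i,0}+1/n$. These solutions are bounded uniformly in $n$ and $t$. As $f$ is locally Lipschitz, (F3) and Gronwall's lemma show that $(u^n)$ is a Cauchy sequence in $C([0,T];L^1(\Omega))^S$ for every $T$. The limit is a weak solution with the same bounds. The same argument gives uniqueness of bounded weak solutions. Under \eqref{M} we may take $M_0=\sum_i\|u_{i,0}\|_1+S|\Omega|$ for all $n$, so \eqref{claim} also gives the last assertion of the theorem.
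\end{proof}

\section{Uniqueness of weak solutions}\label{sec:uniq}
We now show that, in case (a), a weak solution with bounded data is bounded for a short time. For this we need Kato's inequality for possibly unbounded solutions.

\begin{lemma}\label{L:kato}
Let $0\le v\in C([0,T];L^1(\Omega))\cap L^{q+1}(Q_T)$ be a weak solution of \eqref{pme} with $g\in L^1(Q_T)$ and $v_0\in L^\infty(\Omega)$. Let $0<k\in C^1([0,T])$ with $k(0)\ge\|v_0\|_\infty$. Then
\begin{equation}\label{kato}
\iint_{Q_T}\Bigl((v-k)_+\partial_t\varphi+\delta(v^q-k^q)_+\Delta\varphi+(g-k')_+\varphi\Bigr)dxdt\ge0
\end{equation}
for all $0\le\varphi\in W^{1,1}(0,T;C^2(\overline\Omega))$ with $\nabla\varphi\cdot\vec n=0$.
\end{lemma}
\begin{proof}
By mollification in time we may assume that $\varphi$ is $C^1$ in $t$. For the bounded solutions of (F3), \eqref{kato} follows by passing to the limit in Kato's inequality for the classical approximations.

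In the general case, let $v_n$ be the bounded solution with data $e^{\Delta/n}v_0$ and $e^{\Delta/n}g$. It suffices to prove $v_n\to v$ in $L^{q+1}(Q_T)$. Put $\tilde v_n=e^{\Delta/n}v$ and $V_n=e^{\Delta/n}(v^q)$. Then $\partial_t\tilde v_n-\delta\Delta V_n=e^{\Delta/n}g$, and therefore, for the Neumann Laplacian,
\[
v_n(t)-\tilde v_n(t)=\delta\Delta H_n(t),\qquad H_n(t)=\int_0^t(v_n^q-V_n)\,dt'.
\]
Here $v_n-\tilde v_n\in L^\infty(0,T;L^2(\Omega))$ and $\partial_tH_n\in L^1(0,T;L^2(\Omega))$. We multiply by $\partial_tH_n$, as in Ole\u\i nik's uniqueness argument (see \cite{Vaz07}). An expansion in Neumann eigenfunctions gives
\[
\iint_{Q_T}(v_n-\tilde v_n)(v_n^q-V_n)\,dxdt=-\frac\delta2\|\nabla H_n(T)\|_2^2\le0.
\]
Now $\tilde v_n\to v$ in $L^{q+1}(Q_T)$ and $V_n\to v^q$ in $L^{(q+1)/q}(Q_T)$. By H\"older's inequality, $(v_n)$ is bounded in $L^{q+1}(Q_T)$, and then
\[
c\iint_{Q_T}|v_n-v|^{q+1}\,dxdt\le\iint_{Q_T}(v_n-v)(v_n^q-v^q)\,dxdt\le o(1).\qedhere
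\]
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{T1}]
Assume (a), and let $u$ be any weak solution on $[0,T]$ with bounded data. Enlarging $C_f$, we may use \eqref{G} with $\nu_j=m_j+1$. Let $A=\|Z(0)\|_\infty$ and $w(t)=\int_0^tW\,dt'$. Testing the sum of the equations with the heat kernel and using \eqref{M}, we get
\begin{equation}\label{subh}
\Delta e^{s\Delta}w(t)\ge e^{s\Delta}\bigl(Z(t)-Z(0)\bigr)\ge-A,\qquad s>0.
\end{equation}
Integration over $s\in(0,b)$ gives $0\le w(t)\le c_\Omega b^{-d/2}\|w(t)\|_1+bA$ for all $b\in(0,1]$. Hence $\|w(t)\|_\infty\to0$ as $t\to0$.

Let $k$ be the local solution of
\[
k'=C_f\Bigl(1+\sum_j(2k)^{m_j+1}\Bigr),\qquad k(0)=2\overline mA+1,
\]
and put $R=\sum_id_iu_i^{m_i}(u_i-k)_+$. With $C_3=2SC_f/\min_id_i$, we have
\[
\sum_i(f_i(u)-k')_+\le SC_f\sum_ju_j^{m_j+1}\mathbf 1_{\{u_j>2k\}}\le C_3R,\qquad\sum_id_i(u_i^{m_i}-k^{m_i})_+\le\frac{\overline m}kR.
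\]
Let $\lambda=2C_3+2$. Choose $t_1>0$ so small that $k$ exists and $\lambda w\le1$ on $[0,t_1]$. The function $\varphi=1-\lambda e^{s\Delta}w$ takes values in $[0,1]$ and is admissible in Lemma \ref{L:kato} on $[0,t_1]$. By \eqref{subh}, $\Delta\varphi\le\lambda A$. Summing \eqref{kato} over the species, we obtain
\[
\lambda\iint_{Q_{t_1}}(e^{s\Delta}W)\sum_i(u_i-k)_+\,dxdt\le\Bigl(\frac\lambda2+C_3\Bigr)\iint_{Q_{t_1}}R\,dxdt=(\lambda-1)\iint_{Q_{t_1}}R\,dxdt.
\]
Let $s\to0$ along a sequence for which $e^{s\Delta}W\to W$ a.e. By Fatou's lemma, the lower limit of the left-hand side is at least $\lambda\iint R$. Since $u_i\in L^{m_i+1}(Q_T)$, the function $R$ is integrable, so $R=0$.

Thus $u_i\le k$ on $Q_{t_1}$, and $u$ agrees there with the bounded solution. The set of times up to which the two solutions agree is closed, by continuity in $L^1(\Omega)$. The argument can be restarted at any such time, so they agree on $[0,T]$.
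\end{proof}

\section{Convergence to equilibrium}\label{sec:conv}
\begin{proof}[Proof of Theorem \ref{T3}]
The reactions \eqref{R} are locally Lipschitz and satisfy \eqref{P}. Complex balance implies \eqref{E} with $\mu_i=-\ln u_{i,\infty}$, see \cite{FFKT23}. By \eqref{stoich}, $u^{y_r}\le1+\sum_iu_i^{m_i+1}$. So Theorem \ref{T1}(c) gives a unique bounded solution $u$, with a bound uniform in time.

Let $u^\varepsilon$ be the solution with the same data and the reactions $f^\varepsilon=f/(1+\varepsilon\sum_j|f_j|)$. For complex balanced networks without boundary equilibria and $m_i>(d-2)_+/d$, \cite[Theorem 1.6]{FFKT23} states that
\begin{equation}\label{L1conv}
\sum_i\|u_i^\varepsilon(t)-u_{i,\infty}\|_1\le Ce^{-\lambda_0t},
\end{equation}
with $C,\lambda_0>0$ independent of $\varepsilon$. The maps $f^\varepsilon$ satisfy \eqref{G}, \eqref{E} and \eqref{P} with the same constants as $f$. Hence the $u^\varepsilon$ are bounded uniformly in $\varepsilon$. By (F3) and Gronwall's lemma, $u^\varepsilon(t)\to u(t)$ in $L^1(\Omega)^S$, so $u$ satisfies \eqref{L1conv} as well.

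Solutions of \eqref{pme} obey a H\"older estimate up to the boundary for times $t\ge1$, with exponent and constant depending only on $\Omega,q,\delta$ and the suprema of $|v|$ and $|g|$ \cite{PV93}. Applied to the classical approximations of $u$, this gives $\sup_{t\ge1}\|u_i(t)\|_{C^\sigma(\overline\Omega)}<\infty$ for some $\sigma>0$. The interpolation inequality
\[
\|g\|_\infty\le C\|g\|_1^{\sigma/(d+\sigma)}\|g\|_{C^\sigma(\overline\Omega)}^{d/(d+\sigma)}
\]
yields the claim for $t\ge1$, with $\lambda=\lambda_0\sigma/(d+\sigma)$. For $t\le1$ it follows from the boundedness of $u$.
\end{proof}

\section{Proof of Theorem \ref{T2}: blow-up above the critical exponent}\label{sec:blow}
We first construct a singular solution of $\partial_tZ=\Delta W$ with $W$ comparable to $Z^m$. We then split it into two species, and add two catalysts to make the reactions autonomous. Throughout,
\[
k=\frac2{\nu-m}\in(0,2),\qquad\sigma=k(\nu-1),\qquad\text{so that}\quad k+\sigma=km+2=k\nu.
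\]
We write $X\asymp Y$ if $X/Y$ lies between two positive constants.

\begin{lemma}[Self-similar profiles]\label{L:profile}
There are smooth positive radial functions $U,V$ on $\R^d$ and constants $A,B,R_0>0$ such that $kU+y\cdot\nabla U=\Delta V$ in $\R^d$ and
\[
V=A|y|^{-km},\qquad U=B|y|^{-k}-\sigma^{-1}\Delta V\qquad\text{for }|y|\ge R_0.
\]
\end{lemma}
\begin{proof}
Let $V_0(y)=\vartheta(|y|^2)$, where $\vartheta$ is smooth on $[0,\infty)$, $\vartheta'<0$, and $\vartheta(\xi)=\xi^{-km/2}$ for $\xi\ge1$. The function
\[
U_0(y)=-\int_0^1\xi^{k-1}(\Delta V_0)(\xi y)\,d\xi
\]
is smooth and radial, and $kU_0+y\cdot\nabla U_0=-\Delta V_0$. We have $U_0(0)=-\Delta V_0(0)/k>0$. In the radial variable $\varrho>0$, integration by parts gives
\[
\varrho^kU_0(\varrho)=-\varrho^{k-1}V_0'(\varrho)-(d-k)\int_0^\varrho\xi^{k-2}V_0'(\xi)\,d\xi.
\]
Since $k<2\le d$, the right-hand side is positive and tends to some $B_0\in(0,\infty)$ as $\varrho\to\infty$. Hence $U_0\asymp(1+|y|)^{-k}$. For $|y|\ge1$ we have $(k+y\cdot\nabla)\Delta V_0=-\sigma\Delta V_0$. So $U_0-\sigma^{-1}\Delta V_0$ is homogeneous of degree $-k$ there, and equals $B_0|y|^{-k}$.

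For $0<\epsilon<1$ set
\[
V(y)=2V_0(\epsilon y)-V_0(y),\qquad U(y)=U_0(y)-2\epsilon^2U_0(\epsilon y).
\]
Then $kU+y\cdot\nabla U=\Delta V$ and $V\ge V_0>0$. Moreover $\epsilon^2U_0(\epsilon y)\le C\epsilon^{2-k}U_0(y)$. As $k<2$, we get $U\ge U_0/2$ for small $\epsilon$. The formulas for large $|y|$ hold with $R_0=1/\epsilon$, $A=2\epsilon^{-km}-1$ and $B=B_0(1-2\epsilon^{2-k})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
{\bf Step 1 (The total mass).} Let $r(t)=(\sigma(T-t))^{1/\sigma}$, so that $r'=-r^{1-\sigma}$. By Lemma \ref{L:profile},
\[
Z=r^{-k}U(x/r),\qquad W=r^{-km}V(x/r)
\]
solve $\partial_tZ=\Delta W$. For $|x|\ge R_0r$ they are given by $W=A|x|^{-km}$ and $Z=B|x|^{-k}-(T-t)\Delta W$.

Choose smooth positive radial functions $Z_*,W_*$ on $\overline\Omega\setminus\{0\}$ which equal $B|x|^{-k}$ and $A|x|^{-km}$, respectively, for $|x|\le1/4$, and equal $1$ for $|x|\ge1/2$. Take $T$ so small that $R_0r(0)\le1/8$ and $T|\Delta W_*|\le Z_*/2$ for $|x|\ge1/8$. For $|x|\ge1/8$ we redefine
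\[
W=W_*,\qquad Z=Z_*-(T-t)\Delta W_*.
\]
The two definitions agree for $1/8\le|x|\le1/4$. Thus $Z$ and $W$ are smooth and positive on $\Sigma=(\overline\Omega\times[0,T])\setminus\{(0,T)\}$, they satisfy $\partial_tZ=\Delta W$, and they equal $1$ for $|x|\ge1/2$.

With $\ell=r(t)+|x|$, we have $Z\asymp\ell^{-k}$, $W\asymp\ell^{-km}$ and
\begin{equation}\label{symbol}
\ell|\nabla X|+\ell^2|\nabla^2X|+\ell^\sigma|\partial_tX|\le CX\qquad\text{for }X=Z,W.
\end{equation}
For $|x|\le R_0r$ this follows by scaling. For $|x|\ge R_0r$ it follows from the explicit formulas, because $T-t\le C|x|^\sigma$ there.

\step{Step 2 (Splitting into two species).}
Choose $0<d_1<\inf W/Z^m$ and $d_2>\sup W/Z^m$. The function $G(\theta)=d_1(1-\theta)^m+d_2\theta^m$ is convex, with $G(0)=d_1$ and $G(1)=d_2$. It takes each value in $(d_1,d_2)$ exactly once in $(0,1)$, and with positive derivative. This defines a smooth inverse $\Theta:(d_1,d_2)\to(0,1)$. Set
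\[
u_2=Z\,\Theta(W/Z^m),\qquad u_1=Z-u_2.
\]
Then $d_1u_1^m+d_2u_2^m=W$, and so
\[
g:=\partial_tu_1-d_1\Delta(u_1^m)=-\bigl(\partial_tu_2-d_2\Delta(u_2^m)\bigr).
\]
The ratio $W/Z^m$ stays in a compact subset of $(d_1,d_2)$. Hence $u_1,u_2\asymp\ell^{-k}$, and both satisfy \eqref{symbol}. Consequently
\begin{equation}\label{gbound}
|g|\le C\ell^{-k\nu}\le Cu_1^\nu,\qquad u_1(0,t)\asymp r^{-k}\asymp(T-t)^{-1/(\nu-1)}.
\end{equation}
For $|x|\ge1/2$, the functions $u_1,u_2$ are constant and $g=0$.

\step{Step 3 (Two catalysts).}
Let $\Phi$ solve $\Phi''+\frac{d-1}\varrho\Phi'+\Phi=0$ with $\Phi(0)=1$, $\Phi'(0)=0$, and let $\sqrt\omega$ be the first positive zero of $\Phi'$. Then $\phi(x)=\Phi(\sqrt\omega|x|)$ satisfies $-\Delta\phi=\omega\phi$ and the Neumann condition. Since $\Phi^2+\Phi'^2$ decreases, $|\phi|\le1$. As a function of $|x|^2$, $\phi$ has negative derivative on $[0,1/4]$. We take $T\le1/\omega$ in Step 1, and put $d_3=d_4=1$ and
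\[
u_3=2-\omega t,\qquad u_4=(2+\phi)^{1/m}.
\]
For $v\in\R_+^4$ define
\[
f_3(v)=-\omega\min\{1,v_3,v_4\},\qquad f_4(v)=\omega\min\{1,v_3,v_4\}\bigl(\min\{v_4^m,3\}-2\bigr).
\]
These functions are bounded, Lipschitz and quasi-positive, and $f_3+f_4\le0$. Since $u_3,u_4\ge1$ and $u_4^m\le3$, the third and fourth equations of \eqref{S} hold. Moreover, there are Lipschitz maps $\hat t:\R_+\to[0,T]$ and $\hat\xi:\R_+\to[0,1/4]$ with
\[
\hat t(u_3(t))=t,\qquad\hat\xi(u_4(x))=\min\{|x|^2,1/4\}.
\]

\step{Step 4 (The reactions $f_1$ and $f_2$).}
The functions $g,u_1,u_2$ are smooth and radial on $\Sigma$. They are therefore locally Lipschitz functions of $(|x|^2,t)$ on $([0,1/4]\times[0,T])\setminus\{(0,T)\}$. For $v\in\R_+^4$, let $\hat g,\hat u_1,\hat u_2$ denote their values at $(\hat\xi(v_4),\hat t(v_3))$. Fix a smooth $\zeta:\R\to[0,1]$ supported in $[1/2,2]$ with $\zeta(1)=1$, and define
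\[
f_1(v)=-f_2(v)=\hat g\;\zeta(v_1/\hat u_1)\,\zeta(v_2/\hat u_2),
\]
with the value $0$ when $(\hat\xi(v_4),\hat t(v_3))=(0,T)$.

As $(\hat\xi,\hat t)\to(0,T)$ we have $\hat u_1\to\infty$. So $f_1$ vanishes in a neighbourhood of each exceptional $v$, and is locally Lipschitz on all of $\R_+^4$. It vanishes when $v_1=0$ or $v_2=0$, which gives \eqref{P}. Where $f_1\ne0$ we have $\hat u_1\le2v_1$, so $|f_1(v)|\le Cv_1^\nu$ by \eqref{gbound}. Condition \eqref{M} holds because $\sum_if_i=f_3+f_4\le0$.

Finally, $f_1(u)=g$ along $u=(u_1,\dots,u_4)$. For $|x|\le1/2$ this is the definition, and for $|x|\ge1/2$ both sides vanish. Thus $u$ is a smooth positive solution of \eqref{S} on $\overline\Omega\times[0,T)$, and it blows up at the rate given in \eqref{gbound}.
\end{proof}

\end{document}
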